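\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}

\title{Well-Quasi-Ordering of Matrices under Schur Complement\\
without Chain Groups or Linked Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In [Well-Quasi-Ordering of Matrices under Schur Complement and
Applications to Directed Graphs, arXiv:1102.2134] Kant\'e, extending a
theorem of Oum, proved that $(\sigma,\epsilon)$-symmetric matrices of
bounded rank-width over a finite field are well-quasi-ordered by Schur
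complements and principal submatrices, up to the signs of columns. We
give a short and self-contained proof. It uses no chain groups,
sesquilinear forms, linked decompositions or lemma on trees. It also
shows that no change of signs is needed, and that the theorem holds
for all matrices $M$ in which $M[P,Q]$ and $M[Q,P]$ always have the
same rank.

\medskip\noindent
\emph{Key words:} rank-width; sigma-symmetry; well-quasi-ordering;
Schur complement; independent transversal; pivot-minor.
\end{abstract}

\section{Introduction}\label{sec:1}

\emph{Rank-width} \cite{OS06} measures how well a graph, or a matrix,
can be taken apart along cuts of small rank. It belongs to a family of
parameters whose boundedness forces well-quasi-ordering. Robertson and
Seymour \cite{RS90} proved this for tree-width and graph minors,
Geelen, Gerards and Whittle \cite{GGW02} for branch-width and minors of
matroids over a finite field, and Oum \cite{OUM08} for rank-width and
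pivot-minors. Oum \cite{OUM12} then derived the three results from one
theorem on Schur complements of symmetric and skew-symmetric matrices.
Kant\'e \cite{KAN12} extended that theorem to
\emph{$(\sigma,\epsilon)$-symmetric} matrices, and so reached the
directed and edge-coloured graphs studied in \cite{KR11}.

The only proof of Kant\'e's theorem that we know is the one contained
in \cite{KAN12,OUM12}. It has two layers.
\begin{itemize}
\item[(i)] Matrices are translated into \emph{lagrangian chain groups}
  and back. This requires a theory of minors, eulerian chains and
  matrix representations, which \cite{KAN12} rebuilds for a
  sesquilinear form.
\item[(ii)] Chain groups of bounded branch-width are shown to be
  well-quasi-ordered. Here \cite{KAN12} refers to \cite{OUM12}, which
  proves an analogue of Tutte's linking theorem and combines it with
  two further results: the existence of \emph{linked}
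  branch-decompositions \cite{GGW02}, modelled on a theorem of Thomas
  \cite{THO90}, and the \emph{lemma on trees} of \cite{RS90}.
\end{itemize}

We remove the first layer and shorten the second. To each index $v$ of
a matrix we attach two vectors, the $v$-th unit vector and the $v$-th
column. A Schur complement is then a quotient by one vector from each
discarded pair. The linking property becomes an instance of Rado's
theorem on independent transversals, and symmetry enters it through a
single equality of ranks.

We also never arrange a decomposition to be linked. We take a minimal
bad sequence of sets whose cut-rank is as large as possible, up to
$4k$, where $k$ bounds the rank-width. A direct argument cuts each of
these sets into $12k$ parts, and the maximality forces the parts to be
well-quasi-ordered. Gluing them together gives a contradiction. Apart
from linear algebra and two textbook facts on well-quasi-orders,
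everything is proved below.

Several ingredients are borrowed. The plan of combining a linking
property, a gluing argument over a finite boundary and the minimal bad
sequences of Nash-Williams \cite{NW63} is that of
\cite{RS90,GGW02,OUM12}. In particular, our choice of a largest
cut-rank takes the place of the induction on labels in the lemma on
trees, and uncrossing with a minimum cut is also the basic step in the
construction of linked decompositions. The columns of $(I\mid M)$ are
a familiar way to represent delta-matroids and isotropic systems; see
\cite{BOU88,BT15}. Lemma~\ref{lem:balanced} and the first case of
Proposition~\ref{prop:split} follow the approximation algorithm of Oum
and Seymour \cite{OS06}. What we believe to be new is the replacement
of linked decompositions by Proposition~\ref{prop:split}, and the use
of Rado's theorem for the linking step.

Section~\ref{sec:2} fixes the notation. Section~\ref{sec:3} contains
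the linear algebra. Section~\ref{sec:4} contains the combinatorics and
ends with the main theorem (Theorem~\ref{thm:main}). Consequences for
graphs are recalled in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

Throughout, $\bF$ is a fixed finite field, $k$ is a positive integer
and index sets of matrices are finite. The span of a set $S$ of vectors
is written $\langle S\rangle$. Parts of a partition may be empty.

\subsection{Well-Quasi-Order}

Let $\preceq$ be a reflexive and transitive relation. An infinite
sequence $x_1,x_2,\ldots$ is \emph{bad} if there are no $i<j$ with
$x_i\preceq x_j$. A family is \emph{well-quasi-ordered}, or
\emph{wqo}, if it contains no bad sequence. We use two standard facts
(see \cite[Chapter 12]{DIE05}). A finite union of wqo families is wqo,
and every infinite sequence in a wqo family has an infinite
non-decreasing subsequence.

\subsection{Matrices and $\bF$-Rank-Width}

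Let $M$ be a $(V,V)$-matrix over $\bF$. We write $M[P,Q]$ for its
submatrix with rows $P$ and columns $Q$, and $M[P]$ for $M[P,P]$. Two
square matrices are \emph{isomorphic} if they differ by a renaming of
the index set. If $M[A]$ is non-singular, which includes the case
$A=\emptyset$, its \emph{Schur complement} is
\[
M/M[A]:=M[V\setminus A]-M[V\setminus A,A]\cdot M[A]^{-1}\cdot
M[A,V\setminus A].
\]

A \emph{sesqui-morphism} is an involution $\sigma$ of $\bF$ for which
$\tilde\sigma:a\mapsto\sigma(a)/\sigma(1)$ is a field automorphism.
Given $\epsilon:V\to\{-1,+1\}$, the matrix $M$ is
\emph{$(\sigma,\epsilon)$-symmetric} if
$\epsilon(x)M[x,y]=\epsilon(y)\sigma(M[y,x])$ for all $x,y\in V$. We
call $M$ \emph{rank-symmetric} if $\rk M[P,Q]=\rk M[Q,P]$ for all
$P,Q\subseteq V$, disjoint or not.

\begin{prop}\label{prop:sym}
Every $(\sigma,\epsilon)$-symmetric matrix is rank-symmetric.
\end{prop}

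\begin{proof}
We have $M[x,y]=\sigma(1)\epsilon(x)\epsilon(y)\tilde\sigma(M[y,x])$.
So $M[P,Q]$ arises from $M[Q,P]$ by transposing, applying a field
automorphism to the entries, and scaling rows and columns by non-zero
scalars. These operations preserve rank.
\end{proof}

From now on all matrices are rank-symmetric. The \emph{cut-rank} of
$X\subseteq V$ is
\[
\rho(X):=\rk M[V\setminus X,X]=\rho(V\setminus X).
\]
A \emph{layout} of $V$ is a tree with all degrees $1$ or $3$ whose set
of leaves is $V$. The matrix $M$ has \emph{$\bF$-rank-width at most $k$}
if $|V|\le 1$, or if there is a layout in which the set of leaves on
either side of any edge has cut-rank at most $k$.

The theorem to be reproved is the following. In it, $I_Z$ is the
diagonal matrix with entries $-1$ on $Z$ and $1$ elsewhere.

\begin{thm}[{\cite{KAN12}}]\label{thm:kante}
Let $M_1,M_2,\ldots$ be an infinite sequence in which each $M_i$ is a
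$(\sigma_i,\epsilon_i)$-symmetric $(V_i,V_i)$-matrix over $\bF$ of
$\bF$-rank-width at most $k$. Then for some $i<j$ the matrix $M_i$ is
isomorphic to $\big((M_j/M_j[A])[V']\big)\cdot I_Z$, where
$Z\subseteq V'\subseteq V_j$ and $A\subseteq V_j\setminus V'$.
\end{thm}

For $v\in V$, let $e_v\in\bF^V$ be the $v$-th unit vector and let
$m_v\in\bF^V$ be the $v$-th column of $M$. Factoring out the unit
vectors shows that, for all $P,Q\subseteq V$,
\begin{equation}\label{eq:dim}
\dim\big\langle\{e_v\mid v\in P\}\cup\{m_v\mid v\in Q\}\big\rangle
=|P|+\rk M[V\setminus P,Q].
\end{equation}
For $X\subseteq V$ we put
\[
E(X):=\langle e_v,m_v\mid v\in X\rangle,\qquad
\partial X:=E(X)\cap E(V\setminus X).
\]
By \eqref{eq:dim} we have $\dim E(X)=|X|+\rho(X)$. As
$E(X)+E(V\setminus X)=\bF^V$, it follows that
$\dim\partial X=2\rho(X)$. Since $E(X\cup Y)=E(X)+E(Y)$ and
$E(X\cap Y)\subseteq E(X)\cap E(Y)$, we also get
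\begin{align}
\rho(X\cap Y)+\rho(X\cup Y)&\le\rho(X)+\rho(Y),\label{eq:sub}\\
\rho(X\setminus Y)+\rho(Y\setminus X)&\le\rho(X)+\rho(Y),\label{eq:posi}
\end{align}
where \eqref{eq:posi} is \eqref{eq:sub} applied to $X$ and
$V\setminus Y$.

A set $Z\subseteq X$ is \emph{closed in $X$} if $\rho(Z)\le\rho(U)$
whenever $Z\subseteq U\subseteq X$. In particular, this implies
$\rho(Z)\le\rho(X)$. A \emph{hull} of $Z$ in $X$ is a set $C$ of least
cut-rank with $Z\subseteq C\subseteq X$. A hull is closed in $X$, and
$\rho(C)<\rho(Z)$ unless $Z$ is closed in $X$.

\subsection{Independent Transversals}

We need Rado's theorem only for pairs of vectors. For completeness we
include the usual proof (see \cite{WEL76}).

\begin{lem}[\cite{RAD42}]\label{lem:rado}
Let $(S_u)_{u\in I}$ be a finite family of sets of at most two vectors,
and write $S_J:=\bigcup_{u\in J}S_u$. If
$\dim\langle S_J\rangle\ge|J|$ for all $J\subseteq I$, then there is a
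linearly independent family $(t_u)_{u\in I}$ with $t_u\in S_u$.
\end{lem}

\begin{proof}
Delete vectors from the sets as long as the hypothesis survives.
Suppose that some $S_u$ still has two elements $a,b$. Neither can be
deleted, so there are $J,J'\subseteq I\setminus\{u\}$ with
$\dim\langle S_J,a\rangle\le|J|$ and
$\dim\langle S_{J'},b\rangle\le|J'|$. But these two spaces have a sum of
dimension at least $|J\cup J'|+1$ and an intersection of dimension at
least $|J\cap J'|$, a contradiction. So every $S_u$ is a single vector,
and the case $J=I$ says that these vectors are independent.
\end{proof}

\section{Pieces of Matrices}\label{sec:3}

A \emph{piece} is a pair $(M,X)$, where $M$ is a rank-symmetric
$(V,V)$-matrix over $\bF$ and $X\subseteq V$. We denote it simply by
$X$. The symbols $\rho$, $E$, $\partial$, $e_v$, $m_v$ refer to the
matrix of the piece in question, and subsets of a piece are pieces of
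the same matrix. A \emph{transversal} of a set $U\subseteq V$ is a
choice of one of the vectors $e_u,m_u$ for each $u\in U$.

\begin{defn}\label{defn:red}
Let $X$ and $Y$ be pieces, possibly of different matrices. A
\emph{reduction} of $X$ to $Y$ consists of an injection $\mu:Y\to X$ and
a linear map $\pi:E(X)\to E(Y)$ such that
\begin{itemize}
\item[(R1)] $\pi(e_{\mu(y)})=e_y$ and $\pi(m_{\mu(y)})=m_y$ for all
  $y\in Y$;
\item[(R2)] $\ker\pi$ is spanned by a transversal of
  $X\setminus\mu(Y)$;
\item[(R3)] $\pi$ restricts to a bijection from $\partial X$ to
  $\partial Y$.
\end{itemize}
We write $Y\preceq X$ if there is a reduction of $X$ to $Y$.
\end{defn}

By (R1), the map $\pi$ is onto. The composition of two reductions is a
reduction. Indeed, (R1) and (R3) are clear. For (R2), the transversal
spanning the second kernel lifts to a transversal by (R1), and this
lift together with the first kernel spans the kernel of the
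composition. Hence $\preceq$ is a quasi-order. For whole matrices it
gives what we want.

\begin{lem}\label{lem:schur}
Let $M$ be a $(V,V)$-matrix and $M'$ a $(V',V')$-matrix. If
$(M',V')\preceq(M,V)$, then $M'$ is isomorphic to a principal submatrix
of $M/M[A]$ for some $A\subseteq V$ with $M[A]$ non-singular.
\end{lem}

\begin{proof}
Rename the indices so that $V'\subseteq V$ and $\mu$ is the inclusion.
By (R2) there is a partition $(A,D)$ of $V\setminus V'$ such that the
kernel of $\pi:\bF^V\to\bF^{V'}$ is spanned by the $m_a$ with $a\in A$
and the $e_d$ with $d\in D$. By (R1), $\pi$ maps every vector vanishing
on $A$ to its restriction to $V'$. The vectors $e_y$ with $y\in V'$
span $\bF^V$ together with $\ker\pi$. So \eqref{eq:dim}, with
$P=V\setminus A$ and $Q=A$, shows that $M[A]$ is non-singular.

For $y\in V'$ put $c:=M[A]^{-1}M[A,y]$ and
$w:=m_y-\sum_{a\in A}c_am_a$. Then $w$ vanishes on $A$, and its
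restriction to $V\setminus A$ is the column $y$ of $M/M[A]$. Its
restriction to $V'$ is $\pi(w)=\pi(m_y)$, which is the column $y$ of
$M'$. Thus $M'=(M/M[A])[V']$.
\end{proof}

The rest of the proof uses three properties of $\preceq$.

\begin{lem}\label{lem:small}
The pieces with at most one element are wqo.
\end{lem}

\begin{proof}
All empty pieces reduce to each other. A piece $X=\{v\}$ gives a space
$E(X)$ of dimension at most $2$, with two marked vectors $e_v,m_v$ and a
marked subspace $\partial X$. As $\bF$ is finite, there are finitely
many such structures up to isomorphism, and an isomorphism is a
reduction.
\end{proof}

\begin{lem}[Gluing]\label{lem:glue}
Let $\cA$ and $\cB$ be wqo families of pieces. Then the pieces
$Y\cup Z$, where $Y\in\cA$ and $Z\in\cB$ are disjoint pieces of a common
matrix, are wqo.
\end{lem}

\begin{proof}
Let $X_n=Y_n\cup Z_n$, $n\ge1$, be such pieces. Passing to a
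subsequence, we may fix reductions of $Y_{n+1}$ to $Y_n$ and of
$Z_{n+1}$ to $Z_n$ for all $n$. Form the external direct sums
\[
H_n:=E(Y_n)\oplus E(Z_n)\ \supseteq\ B_n:=\partial Y_n\oplus\partial Z_n.
\]
Composing our reductions gives surjections $\varphi_{ij}:H_j\to H_i$ for
$i\le j$. They satisfy $\varphi_{1j}=\varphi_{1i}\varphi_{ij}$, and they
restrict to bijections $B_j\to B_i$.

Let $s_n:H_n\to E(X_n)$ be the surjection $(a,b)\mapsto a+b$, and put
\[
K_n:=\ker s_n\ \subseteq\ L_n:=s_n^{-1}(\partial X_n).
\]
Then $L_n\subseteq B_n$. Indeed, if $(a,b)\in L_n$, then both $a+b$ and
$b$ lie in the space $E$ of the complement of $Y_n$. Hence so does $a$,
which gives $a\in\partial Y_n$. Likewise $b\in\partial Z_n$.

The space $B_1$ is finite, so the pair
$(\varphi_{1n}(K_n),\varphi_{1n}(L_n))$ takes the same value at two
indices $i<j$. Then $\varphi:=\varphi_{ij}$ maps $K_j$ bijectively onto
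$K_i$, and $L_j$ bijectively onto $L_i$. It therefore induces a linear
map
\[
\pi:E(X_j)\cong H_j/K_j\longrightarrow H_i/K_i\cong E(X_i).
\]
Let $\mu$ be the union of the injections $Y_i\to Y_j$ and $Z_i\to Z_j$.
Property (R1) is inherited from the two reductions. Since
$\varphi^{-1}(K_i)=K_j+\ker\varphi$, we have
$\ker\pi=s_j(\ker\varphi)$. This space is spanned by the union of their
two transversals, so (R2) holds. Finally, (R3) holds because
$\partial X_n\cong L_n/K_n$. Hence $X_i\preceq X_j$.
\end{proof}

\begin{lem}[Linking]\label{lem:link}
If $Z$ is closed in $X$ and $\rho(Z)=\rho(X)$, then $Z\preceq X$.
\end{lem}

\begin{proof}
Let $r:=\rho(X)$ and $O:=V\setminus X$. For every
$J\subseteq X\setminus Z$,
\[
\dim E(Z\cup J)-\dim E(Z)=|J|+\rho(Z\cup J)-\rho(Z)\ge|J|.
\]
By Lemma~\ref{lem:rado}, applied in $E(X)/E(Z)$, some transversal of
$X\setminus Z$ is independent modulo $E(Z)$. Say it consists of the
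$m_a$ with $a\in A$ and the $e_d$ with $d\in D$, where $(A,D)$ is a
partition of $X\setminus Z$. Let $T$ be its span. Comparing dimensions
gives $E(X)=E(Z)\oplus T$. The inclusion $\mu:Z\to X$ and the projection
$\pi:E(X)\to E(Z)$ along $T$ satisfy (R1) and (R2).

If $w\in\partial X$, then
$\pi(w)\in w+T\subseteq E(O)+T\subseteq E(V\setminus Z)$. So $\pi$ maps
$\partial X$ into $\partial Z$. Both spaces have dimension $2r$, so for
(R3) it is enough to show that $E(O)\cap T=0$. By \eqref{eq:dim},
\begin{align*}
\dim(E(Z)+T)-|Z|&=|D|+\rk M[O\cup A,\,Z\cup A],\\
\dim(E(O)+T)-|O|&=|D|+\rk M[Z\cup A,\,O\cup A].
\end{align*}
The right-hand sides are equal by rank-symmetry, and the first
left-hand side is $r+\dim T$. Hence
$\dim(E(O)+T)=|O|+r+\dim T=\dim E(O)+\dim T$, as required.
\end{proof}

\section{Well-Quasi-Ordering of Rank-Symmetric Matrices}\label{sec:4}

We begin with two properties of closed sets and the standard
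balanced-cut lemma.

\begin{lem}\label{lem:closed}
\begin{itemize}
\item[(i)] If $Z$ is closed in $Y$ and $Y$ is closed in $X$, then $Z$ is
  closed in $X$.
\item[(ii)] Every union $Y_1\cup\dots\cup Y_p$ of subsets of $V$ has a
  partition $(Z_1,\ldots,Z_p)$ with $Z_i$ closed in $Y_i$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $Z\subseteq U\subseteq X$. Since $\rho(U\cup Y)\ge\rho(Y)$,
inequality \eqref{eq:sub} gives $\rho(U)\ge\rho(U\cap Y)\ge\rho(Z)$.

(ii) Among the partitions with $Z_i\subseteq Y_i$, choose one that
minimises $\sum_i\rho(Z_i)$. Suppose that $Z_1$, say, is not closed in
$Y_1$, and let $C$ be a hull of $Z_1$ in $Y_1$. For $i>1$ we have
$Z_1\subseteq C\setminus Z_i\subseteq Y_1$, so
$\rho(C\setminus Z_i)\ge\rho(C)$. By \eqref{eq:posi},
$\rho(Z_i\setminus C)\le\rho(Z_i)$. As $\rho(C)<\rho(Z_1)$, the
partition $(C,Z_2\setminus C,\ldots,Z_p\setminus C)$ has a smaller sum,
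a contradiction.
\end{proof}

\begin{lem}\label{lem:balanced}
Let $M$ have $\bF$-rank-width at most $k$, and let $c\ge1$. Let $g$ be
an integer-valued function on the subsets of $V$ with
$g(P\cup Q)\le g(P)+g(Q)$ for all $P,Q$, and $g(P)\le1$ when $|P|\le1$.
If $g(V)>3c$, then some $W\subseteq V$ satisfies $\rho(W)\le k$,
$g(W)>c$ and $g(V\setminus W)>c$.
\end{lem}

\begin{proof}
Clearly $|V|\ge2$. Take a layout witnessing the rank-width, subdivide
an edge, and root the tree at the new node. Identify each node with the
set of leaves below it; these sets have cut-rank at most $k$. Let $W$
be a minimal node with $g(W)>c$. It is not a leaf, so it is the union
of its two children and $g(W)\le2c$. Hence
$g(V\setminus W)\ge g(V)-g(W)>c$.
\end{proof}

A family of pieces is \emph{hereditary} if it contains every closed
subset of each of its members. For a piece $X$ with $\rho(X)\le4k$, let
$\cG(X)$ consist of the subsets of $X$ with at most one element,
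together with the sets $Y\subsetneq X$ such that $\rho(Y)\le4k$ and
\begin{equation}\label{eq:good}
\text{every closed subset of $Y$ of cut-rank at most $\rho(X)$ is
closed in $X$.}
\end{equation}
All members of $\cG(X)$ have cut-rank at most $4k$. By
Lemma~\ref{lem:closed}(i), the family $\cG(X)$ is hereditary and
contains every proper closed subset of $X$. The next proposition is
our substitute for a linked decomposition.

\begin{prop}\label{prop:split}
Let $X$ be a piece of a matrix of $\bF$-rank-width at most $k$, with
$\rho(X)\le4k$. Then $X$ has a partition into $12k$ members of $\cG(X)$.
\end{prop}

\begin{proof}
Since $\cG(X)$ is hereditary and contains $\emptyset$, by
Lemma~\ref{lem:closed}(ii) it suffices to cover $X$ by at most $12k$
members. Let $r:=\rho(X)$.

\smallskip\noindent\emph{Case 1: $r>3k$.}
Apply Lemma~\ref{lem:balanced} with $c=k$ and
$g(W):=\rk M[W\setminus X,X]$, for which $g(V)=r$. The resulting set $W$
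satisfies $\rho(X\cup W)\ge g(V\setminus W)>k\ge\rho(W)$. Hence
$\rho(X\cap W)<r$ by \eqref{eq:sub}. Exchanging $W$ and $V\setminus W$
gives $\rho(X\setminus W)<r$. So hulls of $X\cap W$ and $X\setminus W$
in $X$ are proper closed subsets of $X$. They belong to $\cG(X)$ and
cover $X$.

\smallskip\noindent\emph{Case 2: $r\le3k$.}
Let $g(W)$ be the least number of members of $\cG(X)$ needed to cover
$W\cap X$, and suppose that $g(V)>12k$. Take $W$ from
Lemma~\ref{lem:balanced} with $c=4k$. The set $Y=W\cap X$ has cut-rank
at most $k+r\le4k$ by \eqref{eq:sub}, and therefore satisfies
\begin{equation}\label{eq:Y}
g(Y)>1\qquad\text{and}\qquad g(X\setminus Y)>\rho(Y).
\end{equation}
Now let $Y$ be a subset of $X$ of least cut-rank satisfying
\eqref{eq:Y}. Then $\rho(Y)\le4k$. The second inequality gives
$Y\ne X$, and the first gives $Y\notin\cG(X)$. So \eqref{eq:good}
fails: some $Z$ with $\rho(Z)\le r$ is closed in $Y$ but not in $X$.

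Let $C$ be a hull of $Z$ in $X$. Then $\rho(C)<\rho(Z)\le r$, so $C$ is
a proper closed subset of $X$ and belongs to $\cG(X)$. As $Z$ is closed
in $Y$, we have $\rho(Y\cap C)\ge\rho(Z)>\rho(C)$. Hence
$\rho(Y\cup C)<\rho(Y)$ by \eqref{eq:sub}. But $g(Y\cup C)\ge g(Y)>1$,
and
\[
g\big(X\setminus(Y\cup C)\big)\ge g(X\setminus Y)-1>\rho(Y)-1
\ge\rho(Y\cup C).
\]
So $Y\cup C$ satisfies \eqref{eq:Y}, contrary to the choice of $Y$.
\end{proof}

A bad sequence of pieces is \emph{$r$-critical} if all its terms have
cut-rank $r$ and the family of all proper closed subsets of its terms
is wqo. Nash-Williams' argument produces such sequences.

\begin{lem}\label{lem:critical}
Let $\cG$ be a hereditary family of pieces of bounded cut-rank. If $\cG$
is not wqo, then it contains an $r$-critical sequence for some $r$.
\end{lem}

\begin{proof}
Let $r$ be least such that the members of $\cG$ of cut-rank $r$ are not
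wqo. Choose such members $X_1,X_2,\ldots$ in turn, each with $|X_n|$ as
small as possible subject to $X_1,\ldots,X_n$ being the start of a bad
sequence of such members. The resulting sequence is bad.

The proper closed subsets of its terms lie in $\cG$ and have cut-rank
at most $r$. Those of cut-rank less than $r$ are wqo by the choice of
$r$. Suppose that those of cut-rank $r$ contain a bad sequence
$Z_1,Z_2,\ldots$, with $Z_j$ a proper closed subset of $X_{n(j)}$.
Dropping some initial terms, we may assume that $n(1)\le n(j)$ for all
$j$. Then
\[
X_1,\ldots,X_{n(1)-1},Z_1,Z_2,\ldots
\]
is bad, because $X_i\preceq Z_j$ with $i<n(1)$ would give
$X_i\preceq X_{n(j)}$ by Lemma~\ref{lem:link}. Since
$|Z_1|<|X_{n(1)}|$, this contradicts the choice of $X_{n(1)}$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\bF$ be a finite field and $k$ a positive integer. Let
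$M_1,M_2,\ldots$ be an infinite sequence in which each $M_i$ is a
rank-symmetric $(V_i,V_i)$-matrix over $\bF$ of $\bF$-rank-width at most
$k$. Then there are $i<j$ and disjoint sets $A,V'\subseteq V_j$ such
that $M_j[A]$ is non-singular and $M_i$ is isomorphic to
$(M_j/M_j[A])[V']$.
\end{thm}

\begin{proof}
Suppose not, and consider only pieces of the matrices $M_i$. By
Lemma~\ref{lem:schur}, the sequence $V_1,V_2,\ldots$ is bad. So the
hereditary family of all pieces of cut-rank $0$ is not wqo, and
Lemma~\ref{lem:critical} gives a $0$-critical sequence. Choose an
$r$-critical sequence $X_1,X_2,\ldots$ with $r\le4k$ as large as
possible, and let $\cG:=\bigcup_n\cG(X_n)$.

We claim that $\cG$ is wqo. Otherwise, by Lemma~\ref{lem:critical}, it
contains an $s$-critical sequence with $s\le4k$. By maximality,
$s\le r$. Each term of that sequence is closed in itself. So it either
has at most one element or is, by \eqref{eq:good}, a proper closed
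subset of some $X_n$. Pieces of the first kind are wqo by
Lemma~\ref{lem:small}, and those of the second kind are wqo because
$X_1,X_2,\ldots$ is critical. No bad sequence consists of such pieces,
and the claim follows.

By Proposition~\ref{prop:split}, each $X_n$ is a disjoint union of $12k$
members of $\cG$. Applying Lemma~\ref{lem:glue} $12k-1$ times shows that
such unions are wqo. But $X_1,X_2,\ldots$ is bad, a contradiction.
\end{proof}

By Proposition~\ref{prop:sym}, Theorem~\ref{thm:kante} follows, and one
can always take $Z=\emptyset$ in it. Oum's theorem \cite{OUM12} is the
case of symmetric and skew-symmetric matrices.

The symmetry hypothesis cannot simply be dropped. The adjacency
matrices of directed cycles have layouts whose cuts have rank at most
$1$ in both directions. Their proper non-empty principal submatrices
are all singular, so none of these matrices is a principal submatrix of
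a Schur complement in another.

\section{Applications to Graphs}\label{sec:5}

The well-quasi-ordering theorems for edge-coloured graphs and for
delta-matroids in \cite[Sections 5 and 6]{KAN12} are short deductions
from Theorem~\ref{thm:kante}, so they too no longer depend on chain
groups. We recall the case of directed graphs.

Let $\bF_4=\{0,1,\omega,\omega^2\}$. Following \cite{KR11}, encode a
directed graph $G$ by the matrix $M_G$ whose $(x,y)$-entry is $1$ if
both arcs $(x,y)$ and $(y,x)$ are present, $\omega$ if only $(x,y)$ is,
$\omega^2$ if only $(y,x)$ is, and $0$ otherwise. This matrix is
$(\sigma,1)$-symmetric for $\sigma(a)=a^2$, and the \emph{rank-width} of
$G$ is defined as its $\bF_4$-rank-width. If $M_G[A]$ is non-singular,
the \emph{loop-pivot complementation} at $A$ of \cite{KAN12} yields a
directed graph whose matrix on the vertices outside $A$ is
$M_G/M_G[A]$. The \emph{pivot complementation} also erases all loops.
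\emph{Loop-pivot-minors} and \emph{pivot-minors} are obtained by the
respective operation together with vertex deletion.

\begin{cor}[\cite{KAN12}]
In every infinite sequence $G_1,G_2,\ldots$ of directed graphs of
rank-width at most $k$, some $G_i$ is isomorphic to a loop-pivot-minor
of a later $G_j$. If the graphs have no loops, the same holds for
pivot-minors.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the matrices $M_{G_i}$. Complement $G_j$
at $A$ and delete the vertices outside $V'$; this gives a copy of $G_i$.
If $G_i$ has no loops, erasing loops does not change that copy.
\end{proof}

We end with a question. Bounded rank-width entered the proof only
through Lemma~\ref{lem:balanced}, and Oum \cite{OUM12} asked whether it
is needed at all for symmetric and skew-symmetric matrices. Does
Theorem~\ref{thm:main} hold for all rank-symmetric matrices over a
finite field?

\end{document}
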